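# Moduli Stabilisation for a Three-Family Global Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a compact Type IIB orientifold whose magnetised D7-branes carry the gauge group and the exact chiral spectrum of the Standard Model, and we fix all of its Kähler moduli inside the Kähler cone. The Calabi-Yau is a resolved quintic with $(h^{1,1},h^{2,1})=(4,58)$. The model has three families, massless hypercharge and one pair of Higgs doublets, with no chiral exotics, adjoints or Higgs triplets. It satisfies the tadpole, Freed-Witten and K-theory probe constraints. Two D-terms fix the visible cycle at a small fraction of the overall size. The other two moduli are fixed by the leading $\alpha'$ correction and one E3-instanton, which we show has no charged zero modes, chiral or vector-like. Neither string loops nor a small flux superpotential is needed. As in earlier chiral D7-brane models, the three-form fluxes enter only through the parameters $g_s$, $W_0$ and $A$.

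## 1 Introduction

A realistic string compactification must contain three chiral families and must have its moduli fixed. On Type IIB orientifolds these requirements interfere. The gauge flux that creates chirality also charges the instantons needed for stabilisation [1], and its D-terms tend to collapse the visible cycle [2,3].

Cicoli, Mayrhofer and Valandro [4] showed how to overcome both problems within the LARGE Volume Scenario (LVS) [5], but their spectra are not realistic. Their $SU(5)$ model has two antisymmetric and two symmetric tensors and uses $W_0\sim5\cdot10^{-9}$. Their second model has colour sextets and no hypercharge, and it fixes one modulus by string loops with undetermined coefficients. They left the correct chiral spectrum as an open problem.

Later D7-brane models added inflation, uplifts or anisotropy, with chiral sectors that are still not the Standard Model [6]. Conversely, three families have been obtained on Calabi-Yau orientifolds [2] and in F-theory [7], without stabilising all the Kähler moduli. Three families and stabilisation have been combined on tori [8] and, with de Sitter minima, at del Pezzo singularities [9,10]. In the latter models the visible cycle has zero size and the Standard Model is reached by Higgsing a larger group. To our knowledge no model on a smooth Calabi-Yau has had both properties.

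The closest model building is that of Blumenhagen, Braun, Grimm and Weigand [2]. They found three-family models, one of them free of exotics, and suggested an LVS with D-term stabilised brane cycles and $\mathcal V\sim10^4$. However, their three-family Swiss-cheese model is driven to the boundary of the Kähler cone, and they did not carry out the stabilisation.

Here we give a model with the following features:

- The D7 gauge group is $SU(3)\times SU(2)\times U(1)_Y$, with no charged expectation values.
- The entire chiral spectrum is three Standard Model families. There is one Higgs doublet pair and no Higgs triplet, without tuning.
- An $SU(5)$ version has the non-singlet matter $3(\mathbf{10}+\bar{\mathbf 5})+(\mathbf 5+\bar{\mathbf 5})$ and nothing else.
- The instanton has only its universal zero modes. This is stronger than the vanishing of chiral intersections usually imposed.
- All four Kähler moduli are fixed inside the Kähler cone at leading order. For $g_s=0.2$ and $|W_0|=|A|=1$ we find $\mathcal V\simeq7\cdot10^4$ and a visible cycle of volume $45$.

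Several things are not achieved. We do not construct the three-form fluxes, and the D3 charge left for them is only 16, against 318 and 606 in [4]. The minimum is AdS. The up-type Yukawa couplings are perturbatively forbidden. Hypercharge flux also produces five vector-like pairs of quarks, whose masses we do not compute.

Section 2 describes the obstacles and our strategy. Section 3 constructs the geometry and the branes. Section 4 derives the spectrum, checks consistency and fixes the moduli, and section 5 concludes.

## 2 Type IIB moduli stabilisation with three families

### 2.1 Tree-level set-up

Let $X$ be a Calabi-Yau three-fold with an involution $\sigma$ that has O7$^-$-planes, no O3-planes and $h^{1,1}_-=0$. All volumes and charges refer to $X$, and $J$ is the Einstein-frame Kähler form. The Kähler moduli are governed by [5,11]
$$
K=-2\ln\Big(\mathcal V+\frac{\hat\xi}{2}\Big),\qquad \hat\xi=-\frac{\zeta(3)\chi(X)}{2(2\pi)^3g_s^{3/2}},\qquad W=W_0+W_{\rm np}. \tag{2.1}
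$$

We adopt two working assumptions of [4]. First, three-form fluxes fix the dilaton, the complex structure and the D7 positions at a general point of the family considered [12]. Second, charged matter has vanishing expectation values. Spectra are computed before supersymmetry breaking.

Our model has $B=0$. A D7-brane is then a smooth divisor $D$ with a line bundle $N$, written additively. Its flux
$$
\mathcal F=N-\tfrac12K_D \tag{2.2}
$$
obeys Freed-Witten quantisation [13], and its image carries $-\sigma^*\mathcal F$. Let $\Gamma\in H_2(X,\mathbb Q)$ be the push-forward of $\mathcal F$. We use the following standard rules [2,14].

- The Fayet-Iliopoulos term is proportional to $J\cdot\Gamma$. For stacks of $n_a$ branes, the generator $\sum c_aQ_a$ stays massless exactly when $\sum n_ac_a\Gamma_a=0$.
- For branes $a,b$ on the same divisor with $H^0(D,N_b-N_a+K_D)=0$, chiral multiplets in $(a,\bar b)$ are counted by $H^1(D,N_b-N_a)$.
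- For branes meeting on a curve $\Sigma$, they are counted by $H^0(\Sigma,N_b-N_a+K_{D_a})$, and their conjugates by $H^1$ of the same bundle. This rule also counts E3-D7 zero modes.

The net numbers of antisymmetric and symmetric tensors are
$$
I^{(A)}=-(D+[O7])\cdot\Gamma,\qquad I^{(S)}=-(D-[O7])\cdot\Gamma . \tag{2.3}
$$
The D3 charge of the planes, branes and image branes is
$$
Q_{(D3)}=-\frac{\chi(O7)}{6}-\sum_a n_a\Big(\frac{\chi(D_a)}{12}+\int_{D_a}\mathcal F_a^2\Big). \tag{2.4}
$$

### 2.2 Problems with three families

▷ *Parity.* For a $U(5)$ stack, $I^{(A)}+I^{(S)}=-\int_D D\cdot2\mathcal F$. Allowing a half-integral $B$-field, this equals $D^3+D^2\cdot2B$ modulo 2. All triple intersections of the three-fold in [4] are even. No line bundle on that orientifold can therefore give three $\mathbf{10}$'s and no $\mathbf{15}$.

▷ *Size of the visible cycle.* Suppose that D-terms, together with the LVS potential of one diagonal del Pezzo divisor, fix all the moduli. Then $\mathcal V/\tau_{\rm vis}^{3/2}$ is essentially determined by the fluxes. It is about 8 in the first model of [4], so a realistic gauge coupling allows only a modest volume.

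▷ *Vector-like zero modes.* An instanton that meets the O7-plane in a curve also meets the branes cancelling its charge. Even at zero index there can be pairs of charged zero modes, which can make the prefactor vanish [15].

### 2.3 Solutions

We place five branes and their images on a cubic surface that is itself an O7-plane. Flux breaks $SO(10)$ to $U(5)$ without symmetric tensors, and the odd degree of the surface allows three families. A further flux, trivial in $X$, breaks $SU(5)$ and splits doublets from triplets [16]. This local arrangement follows [2]. The tadpole is not cancelled separately for each O7 component, so the no-go theorem of [17] does not apply.

The remaining tadpole is cancelled by a single flavour brane and its image. We give this brane flux along rational curves that it contains, a type of flux studied in [18]. Flux along one line generates the hierarchy $\mathcal V\simeq234\,\tau_{\rm vis}^{3/2}$. Flux along eight flopping curves removes every charged zero mode of the instanton.

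## 3 A global chiral model for a resolved quintic

### 3.1 Geometric data of the Calabi-Yau three-fold

In $\mathbb P^4$, with coordinates $[x:w:z_1:z_2:z_3]$, consider
$$
X_5:\quad uf=wg, \tag{3.1}
$$
where
$$
u=x^2+q(w,z),\qquad f=wf_2(z)+f_3(z),\qquad g=w^2g_2(z)+wg_3(z)+g_4(z).
$$
Here $q$ is a general quadric and $f_k,g_k$ are general forms of degree $k$. The involution is $\sigma:x\mapsto-x$.

**Resolution.** Since $x^2=(wg-qf)/f$, we can resolve $X_5$ as a double cover. First blow up the point $z=0$ of $\mathbb P^3_{w,z}$, with exceptional divisor $R_{\mathcal B}$. By Bertini's theorem, $R_{\mathcal B}$ and the strict transforms of $f=0$, $g=0$ and $w=0$ are smooth and cross normally. Next blow up the curve $f=w=0$, and then the strict transform of $f=g=0$. Call the exceptional divisors $Z_1,Z_2$ and the resulting three-fold $\mathcal B$.

Let $M$ be the plane class. The strict transforms of $f=0$, $wg=qf$ and $w=0$ are
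$$
S_{\mathcal B}=3M-2R_{\mathcal B}-Z_1-Z_2,\qquad H_{\mathcal B}=S_{\mathcal B}+2M,\qquad E_{\mathcal B}=M-Z_1 .
$$
The first two are disjoint. This needs checking only over the twelve points $f=g=w=0$. There the substitution $f=wf'$ turns them into $f'=0$ and $g=qf'$, which meet transversally along the second centre and are separated by its blow-up. As $q$ and the scale of $g$ vary, $H_{\mathcal B}$ moves without base points, so it is smooth.

Since $S_{\mathcal B}+H_{\mathcal B}=-2K_{\mathcal B}$, the double cover $X\to\mathcal B$ branched along these surfaces is a smooth Calabi-Yau. Let $S,H$ be its ramification divisors and $R,E$ the preimages of $R_{\mathcal B},E_{\mathcal B}$. Then $H=M+S$ is the pull-back of the hyperplane class of $X_5$.

The quintic is singular along the line $z=0$, which is the image of $R$. The surface $S$ maps to the point $p_0=[1:0:0:0:0]$ on this line. Any other singular point has $f=0$ and $u\,df=w\,dg+g\,dw$. Normal crossings leave only the 24 nodes $u=f=w=g=0$. Each is resolved by a rational curve $C_i$, disjoint from $S$ and $R$, with $H\cdot C_i=0$ and $E\cdot C_i=1$.

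**Divisors.** The surface $S$ is the resolved nodal cubic $f=0$. It is $\mathbb P^2$ blown up at the six points $f_2=f_3=0$. In the usual basis $h,e_1,\dots,e_6$,
$$
S|_S=K_S=-3h+\textstyle\sum e_i,\qquad R|_S=r\equiv2h-\sum e_i,\qquad H|_S=E|_S=0 . \tag{3.2}
$$
The surface $E$ is the quadric $w=u=0$, so $E\cong\mathbb P^1\times\mathbb P^1$, with
$$
H|_E=(1,1),\qquad E|_E=(-2,-2),\qquad S|_E=R|_E=0 . \tag{3.3}
$$
On $X$ we also have $M^3=R^3=2$ and $M\cdot R=0$. Hence the non-zero intersection numbers are
$$
H^3=5,\quad S^3=3,\quad R^3=2,\quad HR^2=SR^2=-2,\quad E^3=8,\quad HE^2=-4,\quad H^2E=2. \tag{3.4}
$$

**Hodge numbers.** We use the following Lefschetz theorem [19]. If a smooth connected $n$-fold $V$ maps to projective space with finite fibres, restriction to the preimage of a general hyperplane is an isomorphism on cohomology in degrees below $n-1$.

Set $w=1$ and take $V=\{(x,z)\in\mathbb C^4:f\ne0\}$. Map it by $x^2$, $g/f$ and the monomials of degree at most two in $z$. A general hyperplane section is the open set $U=\{wf\neq0\}\subset X$. So $H^2(U)=H^2(V)$, and $\sigma$ acts trivially on this group.

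The kernel of $H^2(X,\mathbb Q)\to H^2(U,\mathbb Q)$ is spanned by the components of $X\setminus U$. This set consists of $S$ and the preimages of $R_{\mathcal B},E_{\mathcal B},Z_1,Z_2$. Each preimage is irreducible, because each of these divisors meets the branch locus transversally along some curve. The kernel is therefore $\sigma$-invariant too, and
$$
h^{1,1}_-=0,\qquad h^{1,1}(X)=h^{1,1}(\mathcal B)=4 .
$$

The two blown-up curves have classes $-K_S$ and $-4K_S-2r$ on $S$, hence genera 1 and 15. Thus $\chi(\mathcal B)=6+0-28=-22$. Moreover $\chi(S)=9$, and $\chi(H)=55$ because $H$ is a resolved one-nodal quintic surface. It follows that
$$
\chi(X)=-44-9-55=-108,\qquad h^{2,1}=58 . \tag{3.5}
$$
The formula $\chi(D)=D^3+c_2\cdot D$ gives $c_2\cdot H=50$ and $c_2\cdot S=6$.

**Kähler cone.** The class $P=H+\frac12E$ is trivial on both $S$ and $E$, and $P^3=6$. Writing $J=tP-t_SS-t_RR-t_EE$, we find
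$$
\mathcal V=t^3-(t-t_S)t_R^2-\tfrac12t_S^3-\tfrac13t_R^3-\tfrac43t_E^3,\qquad \tau_S=\tfrac32t_S^2-t_R^2,\qquad \tau_E=4t_E^2 . \tag{3.6}
$$
So $E$ is a diagonal del Pezzo. The Kähler cone is exactly
$$
0<t_R<t_S<t,\qquad 0<t_E<t/2 . \tag{3.7}
$$
These conditions are necessary. The curves $r$, $e_i$, the preimage of a fibre of $Z_2$, a ruling of $E$, and $C_i$ have volumes $2t_R$, $t_S-t_R$, $t-t_S$, $2t_E$ and $t/2-t_E$.

For sufficiency, note that $M-R$, $M$ and $H$ are base-point free. Each remains nef after adding $E/2$, since the sum is trivial on $E$. Now
$$
J=t_R(M-R)+(t_S-t_R)M+(t-t_S)H+(t/2-t_E)E .
$$
Under (3.7) this is a strictly positive combination of the six nef classes. They span $H^2(X)$, so $J$ is Kähler.

**A line.** We require $X_5$ to contain a line $\ell$ that misses the quadric $E$ and the line $z=0$. This can be arranged as follows.

Take a general line $m\subset\mathbb P^3$ through a point of $f=w=0$. Choose $g$ general among the quartics vanishing at the other two points of $m\cap\{f=0\}$. Then $wg/f$ restricts to a quadratic form on $m$. For a general linear form $x_0$ on $m$, choose $q$ general subject to $q|_m=wg/f-x_0^2$. The line $x=x_0$ over $m$ lies in $X_5$. It misses $E$, because $u=wg/f$ is non-zero at its point with $w=0$.

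The surface $H_{\mathcal B}$ stays smooth. Bertini's theorem applies away from the preimage of $m$. The surface meets the three exceptional fibres over $m$ transversally. At the remaining point $x_0=0$, the derivative of $q$ normal to $m$ is free. So $X$ is smooth and all the results above hold, with
$$
H\cdot\ell=1,\qquad \ell\cap(S\cup R\cup E\cup C_i)=\emptyset . \tag{3.8}
$$

### 3.2 Orientifold projection and D7-brane stacks

The fixed locus of $\sigma$ is $H\sqcup S$, so there are no O3-planes. We wrap five branes on $S$ and one on a divisor $D$ of class $4H-S$, together with their images. The D7 tadpole cancels:
$$
10S+2(4H-S)=8(H+S). \tag{3.9}
$$
The D5 tadpole cancels because $h^{1,1}_-=0$. We construct $D$ in three steps.

**Eight nodes.** The 24 nodes lie on $E$, in pairs over twelve points of a smooth plane cubic. No four of these twelve points are collinear, so we can choose two disjoint non-collinear triples. For each triple, take both nodes over its first point and one node over each of the others. This gives two sets $\Delta_\pm$ of four nodes.

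Neither set is coplanar in the space $w=0$. Indeed, a plane through two nodes exchanged by $\sigma$ has an equation independent of $x$, so it projects to a line.

**A curve on $E$.** We claim that a general curve $\Sigma_E$ of bidegree $(4,4)$ through $\Delta_+\cup\Delta_-$ is smooth and satisfies
$$
H^0(\Sigma_E,\mathcal L)=H^1(\Sigma_E,\mathcal L)=0,\qquad \mathcal L=\mathcal O(1,1)(\Delta_+-\Delta_-). \tag{3.10}
$$
The ideal of four non-coplanar points is generated by quadrics. A general $(2,2)$ curve $\Sigma_\pm$ through $\Delta_\pm$ is therefore a smooth elliptic quartic that misses $\Delta_\mp$. The unions $\Sigma_+\cup\Sigma_-$ are smooth at the eight points and have no other base points. Hence $\Sigma_E$ is smooth.

On such a union there is an exact sequence
$$
0\to\mathcal O_{\Sigma_+}(-1,-1)(\Delta_+)\to\mathcal L\to\mathcal O_{\Sigma_-}(1,1)(-\Delta_-)\to0 .
$$
The outer bundles have degree zero. Each would be trivial only if its four points formed a plane section, so neither has cohomology. Semicontinuity gives (3.10).

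**The surface.** In $\mathbb P^4$ the quadric $E$ is disjoint from $\ell\cup p_0$. Take a quartic cutting out $\Sigma_E$ on $E$. Adding a multiple of $u$ makes it vanish at $p_0$ and at $\ell\cap\{w=0\}$. Adding a multiple of $w$ then makes it vanish on $\ell$. Call the result $F_0$, and let $D\subset X$ be the strict transform of
$$
F_0+u\,\varphi_2+w\,\varphi_3=0, \tag{3.11}
$$
where $\varphi_k$ is a general form of degree $k$ vanishing on $\ell\cup p_0$.

The ideal of $\ell\cup p_0$ is generated in degree at most two. The base locus in $\mathbb P^4$ is therefore $\Sigma_E\cup\ell\cup p_0$, and $D$ is smooth away from its preimage. Over the base locus we argue as follows.

- At $p_0$ the linear term of (3.11) is arbitrary. So $[D]=4H-S$, and $\Sigma_S=D\cap S$ is a smooth elliptic curve in $|-K_S|$, disjoint from $r$.
- Along $\ell$ the differential is a general section of a globally generated rank-two bundle on a curve, so it has no zero.
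- Along $\Sigma_E$ the surface is smooth because $D\cap E=\Sigma_E$ is smooth.
- At a chosen node, $u,f,w,g$ are local coordinates, and we write the linear term as $a_uu+a_ff+a_ww+a_gg$. Smoothness of $\Sigma_E$ gives $(a_f,a_g)\neq0$, while $a_u,a_w$ are free. So in general $a_ua_f\neq a_wa_g$, and the section has an $A_1$ point, resolved in $D$ by $C_i$.

Thus $D$ is smooth and contains $\ell$ and the eight chosen curves $C_i$. These nine curves are disjoint. Adjunction and (3.4) give
$$
\ell^2=-6,\qquad C_i^2=-2,\qquad \chi(D)=317+194=511 . \tag{3.12}
$$

### 3.3 D7 gauge fluxes and Freed-Witten anomaly

On $S$ define
$$
\lambda=-K_S-2r=-h+\textstyle\sum e_i,\qquad \alpha=e_1-e_2 .
$$
They satisfy $\lambda^2=-5$, $K_S\cdot\lambda=-3$ and $\alpha^2=-2$. The class $\alpha$ is orthogonal to $K_S$ and $r$, so by (3.2) it is trivial in $H_2(X,\mathbb Q)$.

We split the five branes as $3+2$ and choose
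$$
N_3=-r-\alpha,\qquad N_2=-r,\qquad N_D=(2H-S-R)|_D+\ell+\sum_{\Delta_+}C_i-\sum_{\Delta_-}C_i . \tag{3.13}
$$
These are holomorphic line bundles, so the fluxes are correctly quantised and of type $(1,1)$:
$$
\mathcal F_3=\tfrac12\lambda-\alpha,\qquad \mathcal F_2=\tfrac12\lambda,\qquad \mathcal F_D=-(\tfrac12S+R)|_D+\ell+\sum_{\Delta_+}C_i-\sum_{\Delta_-}C_i .
$$
The class $D=3H+M$ is nef and big, so Kawamata-Viehweg vanishing gives $h^{0,1}(D)=0$. Hence $b_3=0$ on $D$, as on $S$ and $E$, and $H_3$ restricts to an exact form on all three.

The fluxes $\mathcal F_3$ and $\mathcal F_2$ have the same push-forward $\Gamma_S$. The intersections with the divisor basis are:

| | $H$ | $S$ | $R$ | $E$ |
|---|---|---|---|---|
| $\Gamma_S$ | $0$ | $-3/2$ | $2$ | $0$ |
| $\Gamma_D$ | $1$ | $3/2$ | $6$ | $0$ |

*Table 1: Flux classes.*

## 4 A three-family example with two D-term conditions

The branes carry $U(3)\times U(2)\times U(1)_D$. Since $\Gamma_S$ and $\Gamma_D$ are independent, a massless Abelian generator must have $c_D=0$ and $3c_3+2c_2=0$. The only one is
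$$
Y=-\tfrac13Q_3+\tfrac12Q_2 .
$$
The D7 gauge group is therefore that of the Standard Model. There are also closed-string vectors, under which no light state is charged.

### 4.1 Massless spectrum

By (3.7), the class $-4K_S-3r=6h-\sum e_i$ is ample on $S$. It is orthogonal to $\lambda$ and $\alpha$, and negative on $K_S$. For any non-zero integral combination $\mu$ of $\lambda$ and $\alpha$, the bundles $\pm\mu$ and $K_S\pm\mu$ therefore have no sections. Only $H^1(S,\mu)$ can be non-zero, and Riemann-Roch gives
$$
h^1(S,\mu)=-1-\tfrac12\,\mu\cdot(\mu-K_S). \tag{4.1}
$$
There are no adjoints, because $S$ is rational.

On $\Sigma_S$ the bundle $r$ is trivial and $N_D\cong-K_S\cong\lambda$. The bundles $N_D-N_a+K_S$, for $a=2,3$ and for their images $K_S-N_a$, are thus
$$
\mathcal O,\qquad\alpha,\qquad\lambda,\qquad\lambda-\alpha .
$$
The first has $h^0=h^1=1$, and the last two have degree three. For the second, use
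$$
0\to\mathcal O_S(\alpha+K_S)\to\mathcal O_S(\alpha)\to\mathcal O_{\Sigma_S}(\alpha)\to0 .
$$
By (4.1) and Serre duality the first two terms have no cohomology, so the third has none. The complete spectrum charged under the Standard Model is:

| Field | Representation | $(Q_3,Q_2,Q_D)$ | Counted by | Number | Conjugates |
|---|---|---|---|---|---|
| $Q$ | $(\mathbf 3,\mathbf 2)_{1/6}$ | $(1,1,0)$ | $H^1(S,\alpha-\lambda)$ | 4 | 1 |
| $u^c$ | $(\bar{\mathbf 3},\mathbf 1)_{-2/3}$ | $(2,0,0)$ | $H^1(S,2\alpha-\lambda)$ | 7 | 4 |
| $e^c$ | $(\mathbf 1,\mathbf 1)_{1}$ | $(0,2,0)$ | $H^1(S,-\lambda)$ | 3 | 0 |
| $d^c$ | $(\bar{\mathbf 3},\mathbf 1)_{1/3}$ | $(-1,0,-1)$ | $H^0(\Sigma_S,\lambda-\alpha)$ | 3 | 0 |
| $L$ | $(\mathbf 1,\mathbf 2)_{-1/2}$ | $(0,-1,-1)$ | $H^0(\Sigma_S,\lambda)$ | 3 | 0 |
| $H_u$ | $(\mathbf 1,\mathbf 2)_{1/2}$ | $(0,1,-1)$ | $H^0(\Sigma_S,\mathcal O)$ | 1 | 1 |
| triplet | $(\mathbf 3,\mathbf 1)_{-1/3}$ | $(1,0,-1)$ | $H^0(\Sigma_S,\alpha)$ | 0 | 0 |
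| leptoquark | $(\mathbf 3,\mathbf 2)_{-5/6}$ | $(1,-1,0)$ | $H^1(S,\alpha)$ | 0 | 0 |

*Table 2: Massless matter. The conjugate of $H_u$ is $H_d$.*

Strings between $D$ and its image give Standard Model singlets. By (2.3) their net number is $-(3H-2S)\cdot\Gamma_D=0$. The chiral spectrum is therefore exactly three families.

The couplings $Qd^cH_d$ and $e^cLH_d$ are obtained by restricting the bulk field to $\Sigma_S$ and applying Serre duality [16]. For $\mu=\lambda-\alpha$ and $\mu=\lambda$, the map $H^1(S,-\mu)\to H^1(\Sigma_S,-\mu)$ is onto, since $H^2(S,K_S-\mu)=H^0(S,\mu)^*=0$. Both Yukawa matrices thus have rank three. The massive $U(1)$'s perturbatively forbid $u^cd^cd^c$, $QLd^c$, $LLe^c$ and $LH_u$, but also $Qu^cH_u$.

If $\alpha$ is omitted from (3.13), $SU(5)$ is unbroken. The same computation then gives exactly $3(\mathbf{10}+\bar{\mathbf 5})+(\mathbf 5+\bar{\mathbf 5})$. Everything below applies to both versions, apart from the value of the D3 charge.

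### 4.2 D3 charge

The curvature terms in (2.4) contribute
$$
-\frac{55+9}{6}-\frac{5\cdot9+511}{12}=-57 .
$$
We have $\mathcal F_2^2=-5/4$ and $\mathcal F_3^2=-13/4$. From $DS^2=-3$, $DSR=0$, $DR^2=-6$ and (3.12),
$$
\mathcal F_D^2=-\tfrac{27}{4}-6-16=-\tfrac{115}{4}.
$$
Hence
$$
Q_{(D3)}=-57+\frac{39+10+115}{4}=-16 . \tag{4.2}
$$
The $SU(5)$ version has $Q_{(D3)}=-22$. Both values are negative even integers, so no anti-branes or half-branes are required. We reserve this charge for three-form flux.

### 4.3 K-theory charge

As in [4], we apply the probe criterion [20]: every symplectic probe must see an even number of doublets. For D3 probes this holds because all D7-branes come in brane/image pairs.

A symplectic D7 probe wraps an invariant divisor $\Xi$ transverse to the O7-planes. Such a divisor is pulled back from $\mathcal B$, so
$$
\Xi=n_MM+n_RR+n_EE+2n_SS,\qquad n_i\in\mathbb Z .
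$$
Its flux is odd under $\sigma$ and does not contribute to indices. Its index with one visible brane is $\Xi\cdot\Gamma_S=\frac32n_M+2n_R-3n_S$. This must be an integer, so the probe exists only for even $n_M$. Modulo two, the number of doublets is
$$
\Xi\cdot(5\Gamma_S+\Gamma_D)=7n_M+16n_R-12n_S ,
$$
which is then even.

### 4.4 Instanton zero modes

The divisor $E$ is spin, invariant and transverse to the O7-plane. With $N_E=\frac12K_E$ it supports an unfluxed $O(1)$ instanton. Since $h^{0,1}(E)=h^{0,2}(E)=0$, its only neutral zero modes are the universal ones.

The instanton is disjoint from $S$ and meets $D$ in $\Sigma_E$. Each chosen $C_i$ meets $\Sigma_E$ once, at the corresponding node, while $\ell$ misses it. Therefore
$$
(N_D-N_E+K_E)|_{\Sigma_E}=\mathcal O(1,1)(\Delta_+-\Delta_-)=\mathcal L .
$$
By (3.10) there are no zero modes, and the same holds for the image brane. Without the flux along the $C_i$ there would be $h^0(\Sigma_E,\mathcal O(1,1))=4$ pairs.

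An $O(1)$ instanton with only universal zero modes contributes to the superpotential [21]. Thus
$$
W_{\rm np}=A\,e^{-\pi T_E},\qquad A\neq0,\qquad {\rm Re}\,T_E=\tau_E . \tag{4.3}
$$
The coefficient is $\pi$ because the instanton wraps $E/\sigma$, which has volume $\tau_E/2$. Table 1 confirms that $T_E$ is neutral.

### 4.5 Kähler moduli stabilisation

#### 4.5.1 D-term potential

From table 1, the D-terms vanish when
$$
J\cdot\Gamma_S=\tfrac32t_S-2t_R=0,\qquad J\cdot\Gamma_D=t-\tfrac32t_S-6t_R=0 .
$$
The solution is
$$
(t,t_S,t_R)=(24,4,3)\,\epsilon , \tag{4.4}
$$
which lies inside the Kähler cone whenever $0<t_E<12\epsilon$. Substituting in (3.6) gives
$$
\mathcal V=13603\,\epsilon^3-\tfrac16\tau_E^{3/2},\qquad \tau_S=15\,\epsilon^2 . \tag{4.5}
$$
Hence $\mathcal V\simeq234\,\tau_S^{3/2}$. The large ratio arises because the second D-term equates the volume of the bulk line $\ell$ with that of the local curves $D\cdot(\frac12S+R)$, which is 24 times the volume of $e_i$.

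#### 4.5.2 F-term potential

Two Kähler multiplets are absorbed by the massive vectors. The remaining gauge-invariant moduli are $T_E$ and the modulus of the divisor $24P-4S-3R$, whose real part is proportional to $\epsilon^2$. So (4.5) has the two-modulus Swiss-cheese form of [5].

At large volume $K^{E\bar E}\simeq16\mathcal V\sqrt{\tau_E}$ and $K^{E\bar\jmath}K_{\bar\jmath}\simeq-2\tau_E$. After fixing the axion of $T_E$, the leading potential is $V=V_1-V_2+V_3$, up to a positive factor, with
$$
V_1=\frac{16\pi^2|A|^2\sqrt{\tau_E}\,e^{-2\pi\tau_E}}{\mathcal V},\qquad V_2=\frac{4\pi|AW_0|\,\tau_E\,e^{-\pi\tau_E}}{\mathcal V^2},\qquad V_3=\frac{3\hat\xi|W_0|^2}{4\mathcal V^3}.
$$
By (3.5), $\hat\xi\simeq0.2617\,g_s^{-3/2}$ is positive.

Set $s=\pi\tau_E$. The stationarity conditions are
$$
V_2=\frac{4s-1}{2(s-1)}V_1,\qquad V_1-2V_2+3V_3=0 .
$$
They are equivalent to
$$
\frac{16s(s-1)}{(4s-1)^2}\,\tau_E^{3/2}=3\hat\xi,\qquad \mathcal V=\frac{|W_0|}{2\pi|A|}\,\frac{s-1}{4s-1}\,\sqrt{\tau_E}\;e^{s}. \tag{4.6}
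$$
For $s>1$ the left side of the first equation increases from zero to infinity, so the solution is unique. The Hessian there, in the variables $(\ln\mathcal V,s)$, is
$$
V_1\begin{pmatrix}\dfrac{2s+1}{s-1}&-\dfrac{4s-1}{2s}\\[2mm]-\dfrac{4s-1}{2s}&\dfrac{8s^3-6s^2+3s+1}{4s^2(s-1)}\end{pmatrix},\qquad \det=\frac{3(12s^2-11s+5)}{4s(s-1)^2}\,V_1^2>0 .
$$
The solution is therefore a minimum, with $V=-V_1/(2s-2)$. All four Kähler parameters are fixed. As usual in the LVS, the axion paired with the volume stays massless at this order.

For $g_s=0.2$ and $|W_0|=|A|=1$, equations (4.5) and (4.6) give
$$
\tau_E\simeq4.37,\qquad \mathcal V\simeq7.1\cdot10^4,\qquad \epsilon\simeq1.74,\qquad \tau_S\simeq45 . \tag{4.7}
$$
The five curves listed below (3.7) have volumes $10.4$, $1.74$, $34.7$, $2.09$ and $19.8$. The minimum is thus inside the Kähler cone.

The inverse gauge couplings equal $\tau_S$ up to flux and curvature shifts of order $1/g_s$, so they have the right magnitude. In the conventions of [4],
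$$
M_s=\frac{M_P}{\sqrt{4\pi\mathcal V}}\simeq3\cdot10^{15}\ {\rm GeV},\qquad m_{3/2}=\sqrt{\frac{g_s}{8\pi}}\,\frac{|W_0|M_P}{\mathcal V}\simeq3\cdot10^{12}\ {\rm GeV}.
$$

The expansion parameters are small: $\hat\xi/\mathcal V\simeq4\cdot10^{-5}$ and $e^{-s}\simeq10^{-6}$. The smallest curve has string-frame volume $\sqrt{g_s}\,\epsilon\simeq0.78$, giving a world-sheet instanton factor $e^{-2\pi\cdot0.78}<10^{-2}$. The usual estimates [22] suppress string loops by $g_s^2$ relative to $V_3$. We have not computed their coefficients, which would shift the numbers in (4.7), but no modulus relies on them.

## 5 Conclusions

We have combined the Standard Model gauge group and chiral spectrum with Kähler moduli stabilisation on a smooth Calabi-Yau orientifold. This settles the chiral spectrum problem left open in [4], under the same working assumptions and with the same number of Kähler moduli. It also removes the need for either a tuned $W_0$ or a loop-generated potential.

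The flux on the flavour brane is responsible for most of the improvement. Its component along a line makes the visible cycle small compared with the bulk. Its component along eight flopping curves removes the charged instanton zero modes, while leaving the D-terms and the visible spectrum unchanged.

The most pressing open question is whether three-form fluxes of charge 16 can supply the assumed $g_s$ and $W_0$. Beyond that, one needs (i) a top Yukawa coupling, (ii) masses for the vector-like quarks and the Higgs pair, (iii) the soft terms, which decide whether the charged fields are stable at the origin, and (iv) an uplift of the AdS minimum.
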